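\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\udot}{{}^{\textstyle .}}

\begin{document}
\title{A characterisation of $\McL$ by a single $3$-local subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the centre of a Sylow $3$-subgroup of a finite group $G$. We prove that, if $O^{3'}(N_G(Z))$ is isomorphic to the corresponding subgroup of the McLaughlin group, then either $G=O_{3'}(G)N_G(Z)$ or $O^{3'}(G)\cong\McL$. Unlike the characterisation by Parker and Stroth, this assumes nothing about a second $3$-local subgroup or about $O_{3'}(N_G(Z))$. The proof rests on two theorems obtained by counting products of involutions, and does not use the classification of the finite simple groups.
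\end{abstract}
\maketitle

\section{Introduction}

Parker and Rowley \cite{PR} recognised the sporadic simple group $\McL$ and its automorphism group from two $3$-local subgroups, assuming in addition that certain centralizers have characteristic $3$. Parker and Stroth showed that this last assumption is needed for only one centralizer.

\begin{theorem}[Parker and Stroth \cite{PS}]\label{PS}
Let $G$ be a finite group, $S\in\Syl_3(G)$ and $Z=Z(S)$, and let $J\le S$ be elementary abelian of order $3^4$. Then $G\cong\McL$ or $\Aut(\McL)$ provided that
\begin{enumerate}
\item $O^{3'}(N_G(Z))\approx 3^{1+4}_+.2\udot\Alt(5)$;
\item $O^{3'}(N_G(J))\approx 3^4.\Alt(6)$; and
\item $O_3(C_G(Z))$ contains its centralizer in $G$.
\end{enumerate}
\end{theorem}

The purpose of this article is to dispense with both (ii) and (iii). Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a finite group, $S\in\Syl_3(G)$ and $Z=Z(S)$. If $O^{3'}(N_G(Z))$ is isomorphic to the centralizer in $\McL$ of a $3$-central element of order $3$, then either $G=O_{3'}(G)N_G(Z)$ or $O^{3'}(G)\cong\McL$.
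\end{theorem}

Neither conclusion can be sharpened by omitting the $3'$-core. The direct product of $\McL$ with any $3'$-group satisfies the hypothesis. So does the split extension of a $\GF(2)$-module by the given centralizer when $Z$ acts without non-zero fixed points. Nor can the isomorphism type be replaced by the shape in Theorem~\ref{PS}(i), because a different group of that shape occurs in the Harada--Norton group. Astill \cite{Astill} has characterised the latter group under (iii) and a fusion hypothesis, and we do not pursue that configuration. When only the shape is known we prove the next result.

\begin{theorem}\label{shape}
Let $G$ be a finite group, $S\in\Syl_3(G)$ and $Z=Z(S)$, and assume that $O^{3'}(N_G(Z))\approx 3^{1+4}_+.2\udot\Alt(5)$. If $Z$ is weakly closed in $O_3(N_G(Z))$ but not in $S$, then $O^{3'}(G)\cong\McL$. In particular, conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{PS} alone imply $O^{3'}(G)\cong\McL$.
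\end{theorem}

The closest work since \cite{PS} concerns fusion systems. Baccanelli, Franchi and Mainardis \cite{BFM} list the saturated fusion systems on a Sylow $3$-subgroup of $\McL$ which have no non-trivial normal $3$-subgroup. Oliver \cite{Oliver} starts from an elementary abelian group of order $3^4$ on which $\Alt(6)$ acts, determines the fusion system, and combines this with earlier identification theorems to obtain further characterisations of $\McL$. The fusion analysis in Lemma~\ref{ten} overlaps with these papers. What is new here is the control of $G$ when $O_{3'}(N_G(Z))$ is arbitrary and when $Z$ is weakly closed in $S$. The second case is of the same nature as the odd $Z^*$-theorem, and such cases are usually settled with the classification of the finite simple groups, as in \cite{FF}. As in \cite{PR,PS}, the point is to avoid the classification, and we make no assumption on the simple sections of $G$. We do use Theorem~\ref{PS} and theorems of Smith and Tyrer, of Holt, and of Gorenstein and Harada, which are stated where they are needed.

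The proofs depend on two preliminary theorems.

\begin{theorem}\label{index3}
Let $Y$ be a finite group, $P\in\Syl_3(Y)$, and let $P_0$ be a strongly closed subgroup of index $3$ in $P$. If the involution $s\in Y$ inverts no conjugate of an element of $P\setminus P_0$, then $P\cap\gen{s^Y}\le P_0$.
\end{theorem}

\begin{theorem}\label{extra}
Let $Y$ be a finite group with Sylow $3$-subgroup $P\cong3^{1+4}_+$ in which $Z=Z(P)$ is weakly closed. Suppose that $N=N_Y(Z)$ has a normal subgroup $P\times R$ with $N/PR$ cyclic of order $e\in\{2,4\}$, and contains an involution $t$ which inverts $P/Z$. If $e=4$, suppose also that $Z\not\le Z(N)$. Then $Y=O_{3'}(Y)N$.
\end{theorem}

In \cite{PS} the characters are used to count products of elements of order $3$. That count involves every $3$-block and so is sensitive to $3'$-cores. We count products of involutions instead, by the method of Brauer and Suzuki \cite{BS}, and this can be done within the principal block. Twice the resulting equation is resolved by the fact that $-1$ is not a square modulo $3$. The case $e=2$ of Theorem~\ref{extra} is close in spirit to \cite{ST}.

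Theorems~\ref{index3} and \ref{extra} are proved in Section~2. Section~3 describes $N_G(Z)$, and Sections~4 and 5 contain the proofs of Theorems~\ref{shape} and \ref{main}.

All groups are finite. The symbol $\approx$ denotes shape, and notation for extensions and facts about $\McL$ are taken from \cite{Atlas}. We often use Burnside's observation that the normalizer of a weakly closed abelian subgroup $A$ of a Sylow subgroup $P$ controls fusion in $C_P(A)$. A group is \emph{$3$-nilpotent} if it has a normal $3$-complement.

\section{Proof of Theorems~\ref{index3} and \ref{extra}}

A \emph{signed character} is an irreducible character or the negative of one. For an involution $s$ and a virtual character $\theta$ of a group $Y$, put
$$\kappa_s(\theta)=\sum_{\chi\in\Irr(Y)}(\theta,\chi)\frac{\chi(s)^2}{\chi(1)}.$$
Thus $\kappa_s(\xi)=\xi(s)^2/\xi(1)$ for a signed character $\xi$. By the formula for class multiplication coefficients, $\kappa_s(\theta)$ is a multiple of $\sum_{a,b\in s^Y}\theta(ab)$. Hence
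\begin{equation}\label{count}
\kappa_s(\theta)=0\quad\text{if $\theta$ vanishes on every element inverted by a conjugate of $s$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{index3}]
Let $f(g)=3$ if the $3$-part of $g$ is conjugate to an element of $P\setminus P_0$, and $f(g)=0$ otherwise. Consider a nilpotent subgroup with Sylow $3$-subgroup $P_1\le P$. On it, $f$ is either zero or inflated from the virtual character $3\cdot1-\rho$ of $P_1/(P_1\cap P_0)$, where $\rho$ is the regular character. By Brauer's characterisation of characters, $f$ is a virtual character.

Put $m=(f,1)$. Then $m\in\{1,2\}$, and $(f,f)=3m=m^2+2$ because $f^2=3f$. So $f=m\cdot1+\xi_1+\xi_2$ with $\xi_1,\xi_2$ signed characters. Write $a_j=\xi_j(1)$ and $b_j=\xi_j(s)$. From $f(1)=f(s)=0$ and (\ref{count}),
$$a_1+a_2=b_1+b_2=b_1^2/a_1+b_2^2/a_2=-m.$$
With $u_j=1-b_j/a_j$ this gives $a_1u_1+a_2u_2=0=a_1u_1^2+a_2u_2^2$, whence $u_1(u_1-u_2)=0$. As $a_1+a_2\ne0$, we get $u_1=u_2=0$. Therefore $\gen{s^Y}$ lies in the kernels of $\xi_1$ and $\xi_2$, and $f$ vanishes on $\gen{s^Y}$.
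\end{proof}

The other results of this section use a special case of the isometry of Dade \cite{Dade} and Reynolds \cite{Reynolds}.

\begin{hyp}\label{iso}
$Y$ is a group, $P\in\Syl_3(Y)$, and $Z<P$ is a weakly closed subgroup of order $3$ with $P/Z$ abelian. The group $N=N_Y(Z)$ has a normal subgroup $P\times R$, and $E=N/PR$ acts semiregularly on $(P/Z)^\#$.
\end{hyp}

Under this hypothesis $N$ controls fusion in $P$. For $u\in P\setminus Z$, the group $C_N(u)=C_P(u)\times R$ likewise controls $3$-fusion in $C_Y(u)$, so $C_Y(u)$ is $3$-nilpotent by Frobenius' theorem. Let $f$ be a class function of $N/R$ which vanishes on $3$-regular elements. Define a class function $f^*$ of $Y$ by
$$f^*(g)=\begin{cases}0&\text{if $g$ is $3$-regular,}\\ f(u)&\text{if the $3$-part of $g$ is $u\in P\setminus Z$,}\\ f(g)&\text{if the $3$-part of $g$ is in $Z^\#$.}\end{cases}$$
Let $B_0$ be the set of irreducible characters in the principal $3$-block of $Y$.

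\begin{lemma}\label{isometry}
Assume Hypothesis~\ref{iso}. Then the following hold.
\begin{enumerate}
\item The map $f\mapsto f^*$ preserves inner products.
\item $f^*$ is a linear combination of members of $B_0$, and $(f^*,\chi)=(f,\chi_N)$ for $\chi\in B_0$. In particular, $f^*$ is a virtual character if $f$ is.
\item If $f$ is induced from a virtual character $\eta$ of $P\cong PR/R$ of degree $0$, then $(f^*,\chi)=(\eta,\chi_P)$ for $\chi\in B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in P^\#$, the group $C_u=C_Y(u)/O_{3'}(C_Y(u))$ is naturally isomorphic to $C_{N/R}(u)$. It has a normal $3$-subgroup containing its own centralizer, and so has only one $3$-block. Let $v$ run through the $3$-regular elements of $C_Y(u)$ and apply Brauer's second and third main theorems \cite{Navarro}. If $\chi\in B_0$, then $\chi(uv)$ depends only on the image of $v$ in $C_u$. If $\chi\in\Irr(Y)\setminus B_0$, then $v\mapsto\chi(uv)$ is orthogonal to every class function inflated from $C_u$. Since $N$ controls fusion in $P$, computing inner products one $3$-section at a time gives (i) and (ii). Part (iii) follows by Frobenius reciprocity, as $\chi(ur)=\chi(u)$ for $\chi\in B_0$, $u\in P^\#$ and $r\in R$.
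\end{proof}

\begin{proof}[Proof of Theorem~\ref{extra}]
Let $Y$ be a counterexample of minimal order. Hypothesis~\ref{iso} holds. A normal subgroup $Y_1$ containing $t$ contains $P=[P,t]$, satisfies the hypotheses of the theorem, and has $Y=Y_1N$. So $Y_1=Y$ by minimality. Thus $t$ is in the kernel of no non-principal irreducible character.

Write $N/R=PE$. Let $\rho_\pm$ be the sum of the linear characters of $E$ with value $\pm1$ at $t$. The non-trivial linear characters of $P$ induce to $m=80/e$ irreducible characters $\beta_1,\dots,\beta_m$ of $PE$. A faithful irreducible character $\zeta$ of $P$ has two extensions to $P\gen t$, with values $\pm1$ at $t$. These induce to irreducible characters $\zeta_\pm$ of $PE$, which vanish on $P\setminus Z$. On $3$-regular elements we have $\beta_j=\rho_++\rho_-$ and $\zeta_\pm=5\rho_\pm+4\rho_\mp$. So Lemma~\ref{isometry} applies to
$$\gamma_j=\rho_++\rho_--\beta_j\quad\text{and}\quad\nu_\pm=\rho_\pm+\beta_1+\beta_2+\beta_3+\beta_4-\zeta_\pm,$$
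which have norms $e+1$ and $e/2+5$.

There are mutually orthogonal signed characters $\xi_1,\dots,\xi_m$ with $(\beta_j-\beta_k)^*=\xi_j-\xi_k$. Taking inner products with these differences determines the coefficients of the $\xi_k$ in $\gamma_j^*$ and in $\nu_\pm^*$ up to an additive constant. As $m\ge20$ and the norms are at most $7$, we obtain
$$\gamma_j^*=\Lambda-\xi_j,\qquad\nu_\pm^*=\Lambda_\pm+\xi_1+\xi_2+\xi_3+\xi_4,$$
with $\Lambda$ and $\Lambda_\pm$ orthogonal to every $\xi_k$. Here $\Lambda$ has norm $e$, $\Lambda_\pm$ has norm $e/2+1$, $(\Lambda,\Lambda_\pm)=e/2$ and $(\Lambda_+,\Lambda_-)=0$. The principal character has multiplicity $1$, $1$, $0$ in $\Lambda$, $\Lambda_+$, $\Lambda_-$ respectively. Hence $\Lambda$ is a sum of $e$ orthogonal signed characters, and $\Lambda_\pm=\Pi_\pm-\omega_\pm$, where $\Pi_\pm$ is the sum of $e/2$ of them and $\omega_\pm$ is a signed character orthogonal to all of them.

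Suppose that $\Pi_+$ and $\Pi_-$ share a summand. Then $e=4$ and $\omega_-=-\omega_+$. So $\omega_+$ is orthogonal to every $\gamma_j^*$ and to $\nu_+^*+\nu_-^*$. Now $\zeta$ and $\ov\zeta$ both induce to $\zeta_++\zeta_-$. Hence Lemma~\ref{isometry}(iii) shows that the restriction of $\omega_+$ to $P$ is a multiple of the regular character. This is impossible, as $\pm\omega_+\in B_0$ does not have defect zero. Thus $\Lambda=\Pi_++\Pi_-$.

Let $\pi$ be one of the $e$ summands of $\Lambda$. By Lemma~\ref{isometry}(iii), the $80$ non-trivial linear characters of $P$ have the same multiplicity in $\pi_P$, and the principal character has multiplicity one greater. Hence
\begin{equation}\label{cong}
\pi(1)\equiv1\pmod3.
\end{equation}

Put $A_\pm=\Pi_\pm(1)$, $B_\pm=\Pi_\pm(t)$, $C_\pm=\kappa_t(\Pi_\pm)$ and
$$\Delta(x,y)=(xA_++yA_-)(xC_++yC_-)-(xB_++yB_-)^2.$$
Let $f_\pm=\nu_\pm+\gamma_1+\dots+\gamma_4=5\rho_\pm+4\rho_\mp-\zeta_\pm$, so that $f_\pm^*=5\Pi_\pm+4\Pi_\mp-\omega_\pm$. Since $\gamma_j^*$ and $f_\pm^*$ vanish at $1$ and $t$,
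$$\kappa_t(\gamma_j^*)=\frac{\Delta(1,1)}{A_++A_-},\quad\kappa_t(f_+^*)=\frac{\Delta(5,4)}{5A_++4A_-},\quad\kappa_t(f_-^*)=\frac{\Delta(4,5)}{4A_++5A_-}.$$
Denote the first of these numbers by $c$. On $P\setminus Z$, the function $f_\pm$ has value $9e/2$ and $\sum_j\gamma_j$ has value $81$. So $(18f_\pm-e\sum_j\gamma_j)^*$ is supported on elements whose $3$-part generates a conjugate of $Z$. No involution inverts $Z$, since the involutions of $N$ lie in $PR\gen t$. Therefore (\ref{count}) gives $18\kappa_t(f_\pm^*)=80c$, that is,
\begin{equation}\label{two}
9\Delta(5,4)=40c(5A_++4A_-),\qquad9\Delta(4,5)=40c(4A_++5A_-).
\end{equation}
Adding, we find $\Delta(5,4)+\Delta(4,5)=40\Delta(1,1)$. As $\Delta$ is a quadratic form, this says that $\Delta(1,0)+\Delta(0,1)=0$.

Suppose that $e=4$. Write $\Pi_+=1+\pi_2$ and $\Pi_-=\pi_1+\pi_3$, and put $a_j=\pi_j(1)$ and $b_j=\pi_j(t)$. The last equation becomes
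$$a_1a_3(a_2-b_2)^2+a_2(a_1b_3-a_3b_1)^2=0.$$
By (\ref{cong}), and because $-1$ is not a square modulo $3$, both squares are zero. So $t$ is in the kernel of $\pi_2$, a contradiction.

Hence $e=2$, $\Pi_+=1$ and $\Pi_-=\pi$ is a signed character. Now $\Delta(1,0)=\Delta(0,1)=0$, so $\Delta(5,4)=\Delta(4,5)$, and (\ref{two}) yields $c(A_+-A_-)=0$. Since $\Delta(1,1)=(\pi(1)-\pi(t))^2/\pi(1)\ne0$, we have $\pi(1)=1$. So $\pi$ is a linear character in $B_0$, and its kernel $Y_1$ meets $N$ in $P\times R$. As $P\times R$ controls $3$-fusion in $Y_1$, this group is $3$-nilpotent. Then $Y=Y_1N=O_{3'}(Y_1)N$, which is the final contradiction.
\end{proof}

The next lemma is needed in Section~5. Its proof imitates the construction of the Glauberman correspondence.

\begin{lemma}\label{quat}
Assume Hypothesis~\ref{iso} with $P=Z\times W$ elementary abelian of order $27$. Suppose that $E$ is cyclic of order $4$ or isomorphic to $\Q_8$, centralizes $Z$ and normalizes $W$. Suppose further that $Y$ has a normal subgroup of index $3$ not containing $Z$, and a subgroup $Y_0\ge R$ of index $2$. Then every involution in $Y\setminus Y_0$ inverts an element of order $3$.
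\end{lemma}

\begin{proof}
The group $Y_0$ satisfies Hypothesis~\ref{iso}, with $(N\cap Y_0)/R=Z\times WE_0$ and $|E:E_0|=2$. We use the map $f\mapsto f^*$ for $Y_0$. Let $\mu$ be the restriction to $Y_0$ of a linear character of $Y$ of order $3$ which is non-trivial on $Z$. Multiplication by $\mu$ commutes with $f\mapsto f^*$.

For $\psi\in\Irr(WE_0)$, the virtual character $(\psi(1-\mu))^*$ has norm $2$ and is annihilated by $1+\mu+\mu^2$. It therefore equals $\xi_\psi(1-\mu)$ for a unique signed character $\xi_\psi$. Evaluating at $z\in Z^\#$ gives $\xi_\psi(z)=\psi(1)$, so $\xi_\psi(1)\equiv\psi(1)\pmod3$. Also $\xi_1=1$. By Lemma~\ref{isometry}(i), the signed characters $\xi_\psi\mu^k$ with $0\le k\le2$ are mutually orthogonal. By uniqueness, $\psi\mapsto\xi_\psi$ commutes with the action of $N$.

Let $\beta\in\Irr(WE_0)$ be induced from a non-trivial character of $W$, and put $\gamma=\sum_{\sigma\in\Irr(E_0)}\sigma-\beta$. Suppose that $\psi$ has coefficient $\varepsilon=\pm1$ in $\gamma$. Inner products with the functions $\psi\mu^k(1-\mu)$ show that $\xi_\psi$, $\xi_\psi\mu$, $\xi_\psi\mu^2$ have coefficients $\varepsilon+n$, $n$, $n$ in $\gamma^*$ for some integer $n$. These contribute more than $1$ to the norm unless $n=0$. Hence $\gamma^*=\sum_\sigma\xi_\sigma-\xi_\beta$.

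The group $E$ moves $\beta$, and it fixes exactly two characters of $E_0$, say $1$ and $\sigma$. As $Y=Y_0N$, the only $Y$-invariant summands of $\gamma^*$ are $1$ and $\xi_\sigma$. Let $s\in Y\setminus Y_0$ be an involution which inverts no element of order $3$. The other summands induce to signed characters of $Y$ which vanish at $s$. So (\ref{count}), applied to $(\gamma^*)^Y$, gives
$$2+2b^2/\xi_\sigma(1)=0,$$
where the integer $b$ is the value at $s$ of an extension of $\xi_\sigma$. Thus $b^2\equiv-1\pmod3$, which is impossible.
\end{proof}

\section{The normalizer of $Z$}

For the rest of the article we work under the following hypothesis.

\begin{hyp}\label{H}
$G$ is a group, $S\in\Syl_3(G)$, $Z=Z(S)=\gen z$, $L=N_G(Z)$ and $L_*=O^{3'}(L)\approx3^{1+4}_+.2\udot\Alt(5)$.
\end{hyp}

Put $Q=O_3(L)$. Then $Z=Z(Q)$, and commutation makes $V=Q/Z$ a symplectic space with form $(\ ,\ )$. As $|Z(S)|=3$, the group $S$ acts non-trivially on $V$. The only faithful $4$-dimensional $\GF(3)\Alt(5)$-module is absolutely irreducible and orthogonal, so $L_*/Q\cong\SL_2(5)$ acts faithfully on $V$. Hence $V$ is the restriction to $\SL_2(5)$ of the natural module for $\SL_2(9)$.

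Let $t\in L_*$ be an involution. It inverts $V$, and $C_{L_*}(t)=Z\times D$ with $D\cong\SL_2(5)$. We choose $t$ so that $S=Q\gen d$ with $d\in D$. We also have $C_G(Q)=Z\times R$, where $R=O_{3'}(L)$ centralizes $L_*$. Set
$$X=L/QR,$$
a group of similarities of $V$ which normalizes $D$. Each of the ten $\GF(9)$-lines of $V$ is the fixed space of exactly one Sylow $3$-subgroup of $D$. Put $W=C_V(d)=[V,d]=W^\perp$.

Identify $V$ with the set of elements of $Q$ inverted by $t$. Then
$$J=\gen d\times W\times Z$$
is elementary abelian of order $3^4$, and every element of $Q$ is $L$-conjugate into $J$. Put $M=N_G(J)$. For $v\in V$, write $\delta v=v^d-v$, and define a non-degenerate quadratic form on $W$ by $q(\delta v)=(\delta v,v)$. For $w,w'\in W$ with $w=-\delta v$, multiplication in $Q$ gives
\begin{equation}\label{action}
d^v=dwz^{q(w)},\qquad (w')^v=w'z^{(w',v)}.
\end{equation}
It follows that
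\begin{equation}\label{cube}
(vj)^3=z^{-aq(\delta v)}\quad\text{for }j\in d^aWZ.
\end{equation}
We say that $L_*$ has \emph{minus type} if $q$ is anisotropic. By (\ref{cube}), this holds exactly when every element of $S\setminus(Q\cup J)$ has order $9$, and then all these elements have their cube in $Z$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $J$ is the only abelian subgroup of order $3^4$ in $S$. In particular, $N_G(S)\le M$ and $M$ controls fusion in $J$.
\item Every $J$-invariant $3'$-subgroup of $L$ lies in $R$, and $C_G(J)=J\times R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{action}), $|C_J(x)|=9$ for $x\in S\setminus J$. So a second abelian subgroup $J'$ of order $3^4$ would have $|J\cap J'|=9$ and $S=JJ'$, contrary to $|Z(S)|=3$. This proves (i).

If $U\le L$ is a $J$-invariant $3'$-subgroup, then $[U,WZ]\le U\cap Q=1$. So $U$ preserves the form on $V$ and centralizes $W$ and $V/W$. Hence $U$ centralizes $Q$ and $U\le R$. As $C_S(J)=J$, we have $C_G(J)=J\times O_{3'}(C_G(J))$, and (ii) follows.
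\end{proof}

\begin{lemma}\label{ten}
Suppose that $Z$ is weakly closed in $Q$ but not in $S$. Then $L_*$ has minus type. The conjugates of $Z$ in $J$ are the ten singular points of the quadratic form $d^awz^c\mapsto q(w)-ac$. The group $M$ acts on $J$ by similarities of this form, and $O^{3'}(M/JR)=\Omega_4^-(3)\cong\Alt(6)$.
\end{lemma}

\begin{proof}
Let $Z^g=\gen x\le S$ with $x\notin Q$. Assume that $x\notin J$, say $x\in vJ$ with $v\in V\setminus W$. By (\ref{action}) and (\ref{cube}), $x$ centralizes $[J,x]=\gen{\delta v,z}$. The group $\gen x[J,x]\le L^g$ has order $27$, so it meets $Q^g$ in a group of order at least $9$. Hence $xb\in Q^g$ for some $b\in[J,x]^\#$. But $xb$ is $J$-conjugate to $x$, which contradicts the weak closure of $Z^g$ in $Q^g$. So $x\in J$.

By (\ref{action}), $S$ has three orbits of length $9$ on the subgroups of order $3$ in $J$ but not in $Q$. They are represented by $\gen d$, $\gen{dz}$ and $\gen{dz^{-1}}$, and the last two are fused by an element of $D$ inverting $d$. Since neither $19$ nor $28$ divides $|\GL_4(3)|$, the orbit $Z^M$ consists of $Z$ and the nine groups $\gen{dwz^{q(w)}}$. Thus $M$ is $2$-transitive on $Z^M$. As $\gen{z,d}$ contains just two members of $Z^M$, no subgroup of order $9$ contains three. If $q(w)=0$ for some $w\ne0$, then $\gen{d,w}$ would contain three. So $q$ is anisotropic.

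Now $Z^M$ is the elliptic quadric of the stated form, and the quadric determines the form up to a scalar. So $M$ acts by similarities. Finally, $M/JR$ contains more than one Sylow $3$-subgroup of $\Omega_4^-(3)$, and any two of these generate $\Omega_4^-(3)$.
\end{proof}

\begin{lemma}\label{old}
If condition {\rm(ii)} of Theorem~\ref{PS} holds, then $Z$ is weakly closed in $Q$ but not in $S$. In particular, the centralizer of a $3$-central element in $\McL$ has minus type.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(i), the two meanings of $J$ agree. The stabilizer of $Z$ in $O^{3'}(M)/J\cong\Alt(6)$ is the normalizer of $S/J$, as $S=QJ$ and $Z=Z(S)$. So, by the Frattini argument, $|Z^M|=10$, and $S$ is transitive on $Z^M\setminus\{Z\}$. Subgroups of order $3$ in $J\cap Q$ have at most three $S$-conjugates. Hence $Z$ is weakly closed in $J\cap Q$, and so in $Q$. The last statement follows from Lemma~\ref{ten} with $G=\McL$.
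\end{proof}

By Lemmas~\ref{ten} and \ref{old}, $L_*$ has minus type in both Theorem~\ref{main} and Theorem~\ref{shape}. We assume this from now on. Let $i\in\GF(9)$ have order $4$, and regard it as a scalar map of $V$.

\begin{lemma}\label{X}
The following hold.
\begin{enumerate}
\item $C_X(D)\le\gen i$, $X/C_X(D)\le\Sym(5)$, and $i$ multiplies the symplectic form by $-1$.
\item $C_X(d)=\gen d\times E$, where $E\le\Q_8$ acts semiregularly on $W^\#$.
\item Every involution of $X$ other than $t$ inverts $Z$, and its fixed space on $V$ is a $\GF(9)$-line.
\item Let $y\in W^\#$. The stabilizer of $y$ in $X$ is $\gen d$ or a group $\Sym(3)$ containing $\gen d$. Each of its non-trivial elements has fixed space $W$.
\item For $y\in W^\#$, we have $C_S(y)\in\Syl_3(C_G(y))$. In particular, $Z$ is weakly closed in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat X$ be the normalizer of $D$ in the group of all similarities of $V$. The form on $V$ is the trace of a $\GF(9)$-bilinear form. So a scalar of $\GF(9)$ is a similarity exactly when its square is $\pm1$. This gives (i), also for $\widehat X$.

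Thus $C_{\widehat X}(d)=\gen d\times\widehat E$ with $i\in\widehat E$ and $|\widehat E|\le8$. Since $\delta$ induces an $\widehat E$-isomorphism from $V/W$ to $W$, the group $\widehat E$ acts faithfully on $W$ by similarities of $q$. The similarity group of $q$ is semidihedral of order $16$. Its elements of order $4$ with multiplier $-1$, such as $i$, lie in no cyclic or dihedral subgroup of order $8$. So $\widehat E=\gen i$ or $\widehat E\cong\Q_8$, and $t$ is its only involution. This proves (ii).

An involution of $\widehat X$ which maps to a transposition of $\Sym(5)$ would be conjugate into $\widehat E$, so there is none. Hence every involution other than $t$ has the form $ig$ with $g\in D$ of order $4$, and (iii) follows. The stabilizer of $y$ normalizes $\gen d$, so (iv) follows from (ii) and (iii).

Finally, $C_S(y)=J\gen v$ for some $v\in V\setminus W$, and this is a Sylow $3$-subgroup of $C_L(y)$. As $q(\delta v)\neq0$, the third term of its lower central series is $Z$ by (\ref{action}). So its normalizer lies in $L$, and (v) follows.
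\end{proof}

\begin{lemma}\label{t}
The following hold.
\begin{enumerate}
\item $\gen{z,d}\in\Syl_3(C_G(t))$, and no conjugate of $t$ inverts $Z$.
\item If $U$ is a $Z$-invariant $3'$-subgroup of $G$ and $l\in N_G(U)$ inverts $Z$, then $Ul$ contains no conjugate of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{X}(v) and \ref{ten}, $\gen{z,d}$ contains at most two conjugates of $Z$. So every $3$-group normalizing $\gen{z,d}$ lies in $L$, and $\gen{z,d}\in\Syl_3(C_G(t))$. If an involution $s$ inverts $Z$, then $C_Q(s)$ has order $9$ and contains no conjugate of $Z$, by Lemma~\ref{X}(iii) and (v). Hence $s$ is not conjugate to $t$.

An involution $s\in Ul$ inverts $[s,z]\in Uz^{-1}$. The $3$-part of this element generates a conjugate of $Z$, so (ii) follows from (i).
\end{proof}

\section{The proof of Theorem~\ref{shape}}

In this section $Z$ is not weakly closed in $S$. So Lemma~\ref{ten} applies, and $J$ is an orthogonal space. Put $H=N_G(R)$ and $K=O^{3'}(H)$.

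\begin{lemma}\label{K}
We have $\gen{L,M}\le H$, $K\cong\McL$, $[K,R]=1$, and $H/R\cong\McL$ or $\Aut(\McL)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(ii), $M$ normalizes $R$. By Lemma~\ref{ten}, Theorem~\ref{PS} applies to $H/R$. As $S$ centralizes $R$, so does $K=\gen{S^H}$. Thus $K$ is a perfect central extension of $\McL$ by a $3'$-group. The Schur multiplier of $\McL$ has order $3$, so $K\cong\McL$.
\end{proof}

The next lemma adapts arguments from \cite{PS}. It uses the following result.

\begin{theorem}[Smith and Tyrer \cite{ST}]\label{ST}
Let $p$ be odd and let $P$ be a non-cyclic abelian Sylow $p$-subgroup of a group $Y$ with $|N_Y(P):C_Y(P)|=2$. Then either $O^p(Y)<Y$, or $Y$ is $p$-soluble of $p$-length $1$.
\end{theorem}

\begin{lemma}\label{nine}
The following hold.
\begin{enumerate}
\item Every $J$-invariant $3'$-subgroup of $G$ lies in $R$.
\item No element of $M$ acts on $J$ as a reflection.
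\item If $B\le J$ has order $9$, then $N_G(B)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every hyperplane of $J$ contains a singular point. A $J$-invariant $3'$-group is generated by the centralizers in it of hyperplanes, so (i) follows from Lemma~\ref{basic}(ii). A $2$-element acting as a reflection may be assumed to centralize $Z$. By Lemma~\ref{X}(iii), it then maps to $t$ in $X$ and inverts $WZ/Z$, which is absurd. So (ii) holds.

By the Frattini argument, it suffices for (iii) to show that $C_G(B)\le M$. If $B=\gen{z,b}$, then $C_G(B)=C_L(b)$ normalizes $S$. This is clear if $b\notin Q$, and follows from Lemma~\ref{X}(iv) otherwise. So we may suppose that $B$ has no singular point. Then $B^\perp$ is a hyperbolic plane, and by (ii) $C_M(B)$ induces a subgroup of $\{\pm1\}$ on it. Hence $J/B\in\Syl_3(C_G(B)/B)$, and its normalizer either centralizes or inverts it. By Burnside's normal complement theorem or Theorem~\ref{ST}, $C_G(B)=O_{3'}(C_G(B))C_M(B)$. Now (i) completes the proof.
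\end{proof}

Fix $y\in W^\#$, and put $Y=C_G(y)$ and $P=C_S(y)\in\Syl_3(Y)$. Then $|P:J|=3$. The group $C_{K\cap M}(y)$ induces $\Omega_3(3)\cong\Alt(4)$ on $y^\perp$. Let $\{1,t_1,t_2,t_3\}$ be a Sylow $2$-subgroup of $C_{K\cap M}(y)$. The $t_k$ are conjugate in $Y$, and they are conjugate to $t$ because $K$ has one class of involutions. We have $J=\gen y\times J_1\times J_2\times J_3$, where $t_k$ centralizes $\gen yJ_k$ and inverts the other two factors.

\begin{lemma}\label{Py}
With respect to $Y$, the group $J$ is strongly closed in $P$. No $Y$-conjugate of $t_1$ inverts an element of $P\setminus J$.
\end{lemma}

\begin{proof}
Let $x\in P\setminus J$. If $x\notin Q$, then $x$ has order $9$ and $\gen{x^3}=Z$, so Lemma~\ref{t}(i) applies. Suppose that $x\in Q$, and put $B=\gen{y,x}$ and $A=BZ$. By Lemma~\ref{X}(iv), $C_L(B)=A\times R$, and by Lemma~\ref{X}(v), $N_G(A)\le L$. So $A\in\Syl_3(C_G(B))$, and $C_G(B)=UA$ with $U=O_{3'}(C_G(B))$. As $|A|=27$, the element $x$ is not $Y$-conjugate into $J$.

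If $s\in Y$ inverts $x$, then $s\in Ul$ for some $l\in N_G(A)\cap N_G(B)$. Here $l$ lies in $L$, centralizes $y$ and inverts $x$. So $l$ inverts $Z$ by Lemma~\ref{X}(iii) and (iv). By Lemma~\ref{t}(ii), $s$ is not conjugate to $t$.
\end{proof}

\begin{lemma}\label{Cy}
We have $C_G(y)\le M$.
\end{lemma}

\begin{proof}
Put $Y_0=\gen{t_1^Y}\gen y$. By Lemma~\ref{Py} and Theorem~\ref{index3}, $J\in\Syl_3(Y_0)$. So $Y=Y_0C_M(y)$, and it suffices to show that $Y_0\le M$. The group induced by $N_{Y_0}(J)$ on $y^\perp$ is a $3'$-subgroup of $\mathrm O_3(3)\cong2\times\Sym(4)$ normalized by $\Alt(4)$. It contains no reflection, so it is $\gen{t_1,t_2}$. In particular, $P_0=\gen yJ_2J_3$ is strongly closed in $J$ with respect to $Y_0$.

Suppose that $s\in t_1^{Y_0}$ inverts $x\in J\setminus P_0$. Then $s$ normalizes $\gen{y,x}$, so $s\in M$ by Lemma~\ref{nine}(iii). Thus $s$ acts on $J$ as $t_k$ with $k\in\{2,3\}$, and centralizes $J_k$. By Lemma~\ref{t}(i), $\gen yJ_1\in\Syl_3(C_G(t_1))$. Hence $J_k$ is $Y_0$-conjugate into $\gen yJ_1$. This is impossible, as $N_{Y_0}(J)$ controls $Y_0$-fusion in $J$ and normalizes $J_k$.

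Theorem~\ref{index3} now gives $J_2J_3\le J\cap\gen{t_1^{Y_0}}\le\gen yJ_2J_3$, and similarly for $t_2$. Put $F=\gen{t_1^{Y_0}}\cap\gen{t_2^{Y_0}}$. Then $J_3\le J\cap F\le\gen yJ_3$. Since $[J,N_F(J)]\le J\cap F$, no element of $N_F(J)$ acts on $J$ as a $t_k$. So $FJ$ is $3$-nilpotent, and $FJ\le J\times R$ by Lemma~\ref{nine}(i). Therefore $\gen yJ_3=O_3(F\gen y)$ is normal in $Y_0$, and $Y_0\le M$ by Lemma~\ref{nine}(iii).
\end{proof}

\begin{lemma}\label{strong}
If $g\in G$ and $3$ divides $|H\cap H^g|$, then $g\in H$.
\end{lemma}

\begin{proof}
Every element of order $3$ in $S$ lies in $Q\cup J$, and so is $H$-conjugate into $Z$ or $W$. By Lemma~\ref{Cy}, its centralizer lies in $H$. Also $N_G(S)\le H$. Hence $H=G$ or $H$ is strongly $3$-embedded in $G$; see \cite[Section 17]{GLS2}.
\end{proof}

To show that $H=G$ we pass to the prime $2$ and quote two theorems.

\begin{theorem}[Holt \cite{Holt}]\label{Holt}
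Let $G$ be a simple group, $H<G$, and let $r\in H$ be a $2$-central involution of $G$ with $C_G(r)\le H$ and $r^G\cap H=r^H$. Then $G$ is an alternating group, $\mathrm{PSL}_2(2^a)$, $\mathrm{PSU}_3(2^a)$ or ${}^2\mathrm B_2(2^a)$.
\end{theorem}

\begin{theorem}[Gorenstein and Harada \cite{GH}]\label{GH}
A non-abelian simple group of sectional $2$-rank at most $4$ is one of the following:
\begin{enumerate}
\item $\mathrm{PSL}_n(k)$ or $\mathrm{PSU}_n(k)$ with $n\le5$, $\mathrm{PSp}_4(k)$, $\mathrm G_2(k)$ or ${}^3\mathrm D_4(k)$, where $k$ is odd;
\item a group of Ree type, with abelian Sylow $2$-subgroups; or
\item $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_2(16)$, $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_3(4)$, ${}^2\mathrm B_2(8)$, $\Alt(n)$ with $7\le n\le11$, $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm M_{23}$, $\mathrm J_1$, $\mathrm J_2$, $\mathrm J_3$, $\McL$ or $\mathrm{Ly}$.
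\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{shape}]
By Lemma~\ref{old} we only need to prove the first assertion. Let $G$ be a counterexample of minimal order, so that $H<G$. By the Frattini argument, $N_G(K)=H$. A proper subgroup $G_0$ containing $K$ satisfies the hypothesis. Hence $O^{3'}(G_0)=K$ and $G_0\le H$.

We have $O_{3'}(G)\le R$. If $O_{3'}(G)\ne1$, then minimality shows that $K\times O_{3'}(G)$ is normal in $G$, and hence so is $K$. Thus $O_{3'}(G)=1$. A minimal normal subgroup of $G$ then meets $S$, so it contains $K$. It must be $G$, as otherwise $K$ would be characteristic in it. Therefore $G$ is simple. Let $T\in\Syl_2(H)$.

Suppose that $|R|$ is even, and let $r\in R\cap Z(T)$ be an involution. Then $K\le C_G(r)<G$, so $C_G(r)\le H$. Every involution of $\Aut(K)$ centralizes an element of order $3$ in $K$. So, if $r^g\in H$, then $3$ divides $|C_H(r^g)|$. As $C_H(r^g)\le H\cap H^g$, Lemma~\ref{strong} gives $g\in H$. Hence $r^G\cap H=r^H$ and $N_G(T)\le H$, and Theorem~\ref{Holt} applies. As $G$ has $3$-rank $4$ and $|G|_3=3^6$, we get $G\cong\Alt(n)$ with $n\le17$. But this group does not contain $\McL$.

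So $|R|$ is odd and $T$ embeds in $\Aut(K)$. Choose $A\le T\cap K$ elementary abelian of order $16$ with $N_K(A)\cong2^4{:}\Alt(7)$, and let $P\in\Syl_3(N_K(A))$. Then $P$ is elementary abelian of order $9$, and $P\in\Syl_3(N_G(A))$ by Lemma~\ref{strong}. So $C_G(A)$ is a $3'$-group. It is generated by the centralizers in it of the elements of $P^\#$, and so lies in $H$. The quotient $N_G(A)/C_G(A)$ is $\Alt(7)$ or $\GL_4(2)\cong\Alt(8)$. In either case it is generated by the image of $N_K(A)$ and the centralizers of the elements of $P^\#$. By coprime action and Lemma~\ref{strong}, $N_G(A)\le H$.

Let $g\in N_G(T)$. An outer involution of $\Aut(K)$ has centralizer $2\times\mathrm M_{11}$, of $2$-rank $3$. So $A^g\le K$. For $a\in(A^g)^\#$ we have $C_K(a)\cong2\udot\Alt(8)$, and only the fixed-point-free involutions of $\Alt(8)$ lift to involutions. Thus $A^g/\gen a$ is a regular subgroup of $\Alt(8)$ and is normalized by $\GL_3(2)$. Hence $3$ divides $|N_H(A^g)|$. As $N_G(A^g)\le H^g$, we get $g\in H$. It follows that $T\in\Syl_2(G)$.

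The Lyons group has sectional $2$-rank $4$ and contains $3\udot\McL{:}2$. So Theorem~\ref{GH} applies to $G$. The groups in (i) have faithful projective representations of degree at most $8$ in odd characteristic. The group $K$ does not, because its multiplier has odd order and $N_K(A)$ is transitive on the $15$ non-trivial characters of $A$. Case (ii) is impossible, as $T$ is non-abelian. The only group in (iii) which is larger than $\McL$ is $\mathrm{Ly}$, and $|\mathrm{Ly}|_3=3^7$. This contradiction proves the theorem.
\end{proof}

\section{The proof of Theorem~\ref{main}}

By Lemma~\ref{X}(v) and Theorem~\ref{shape}, we may now assume that $Z$ is weakly closed in $S$. Then $L$ controls fusion in $S$, so $Q$ is strongly closed in $S$. Also $M\le L$.

\begin{lemma}\label{noinv}
No conjugate of $t$ inverts an element of $S\setminus Q$.
\end{lemma}

\begin{proof}
Suppose that $s\in t^G$ inverts $x\in S\setminus Q$. By Lemma~\ref{t}(i), $x$ does not have order $9$, so $x\in J$. By (\ref{action}) we may assume that $x\in dZ$. The group $N_L(\gen x)$ normalizes $S$ and meets $Q$ in $WZ$. So it has the normal subgroup $J\times R$, and the quotient embeds in the $2$-group $N_X(\gen d)/\gen d$. It contains $t$, which acts centrally on $J$, so it normalizes $W=[J,t]$. As $Z$ is weakly closed, $J\in\Syl_3(N_G(\gen x))$. Use bars for images in $N_G(\gen x)/\gen x$. Then $\ov Z$ is weakly closed and $\ov W$ is strongly closed in $\ov J=\ov Z\times\ov W$.

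We claim that $\ov s$ inverts no element of order $3$. Otherwise, after conjugation, $s$ inverts a subgroup $B\le J$ of order $9$ containing $x$. By Lemma~\ref{t}(i), $Z\not\le B$. So $B$ has non-trivial image in $J/\gen{x,z}\cong W$, and Lemma~\ref{X}(ii) gives $C_L(B)=J\times R$. Hence $C_G(B)=UJ$ with $U=O_{3'}(C_G(B))$, and $s\in Ul$ for some $l\in N_M(B)$. Now $l^2\in U\cap L\le R$ and $l$ inverts $x$. So the image of $l$ in $X$ is an involution other than $t$, and $l$ inverts $Z$ by Lemma~\ref{X}(iii). This contradicts Lemma~\ref{t}(ii), and the claim follows.

Let $Y_1$ be the normal closure of $\ov s$ in $N_G(\gen x)/\gen x$. By Theorem~\ref{index3}, $Y_1\cap\ov J\le\ov W$. Put $Y=Y_1\ov J$ and $N=N_Y(\ov Z)$. Then $Y_1\ov W$ is a normal subgroup of index $3$ in $Y$ which does not contain $\ov Z$. In particular, $N$ centralizes $\ov Z$. The elements of $Y$ which centralize $x$ form a subgroup $Y_0$ of index $2$, with $\ov s\notin Y_0$ and $Y=Y_0N$.

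We may identify $E=N/\ov J(\ov R\cap Y)$ with a $2$-subgroup of $N_X(\gen d)$ which centralizes $Z$ and does not centralize $d$. By Lemma~\ref{X}(iii), $t$ is its only involution, so $E$ is semiregular on $\ov W^\#$. By Lemma~\ref{X}(i), $E/\gen t$ embeds in the normalizer in $\Sym(5)$ of a group of order $3$, and so is elementary abelian of order at most $4$. Thus $E$ is cyclic of order $4$ or isomorphic to $\Q_8$. Now Lemma~\ref{quat} shows that $\ov s$ inverts an element of order $3$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Y=\gen{t^G}$. By Lemma~\ref{noinv} and Theorem~\ref{index3}, $S\cap Y\le Q$. As $Q=[Q,t]\le Y$, we have $Q\in\Syl_3(Y)$ and $G=YL$. The image of $L\cap Y$ in $X$ is a normal $3'$-subgroup containing $t$. By Lemma~\ref{X}(i), it is $\gen t$ or $\gen i$, and $i$ inverts $Z$. Hence Theorem~\ref{extra} applies and gives $Y=O_{3'}(Y)(L\cap Y)$. Therefore $G=O_{3'}(G)L$.
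\end{proof}

\end{document}
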